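\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lc}{\mathcal L}

\title{A square-root law for block sampling in compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imaging devices acquire whole blocks of measurements, such as lines of the Fourier domain. For arbitrary $s$-sparse signals, the existing theory credits a line with no more than a single measurement: it asks for about $s\mu$ blocks, where $\mu$ is the coherence. We prove that $\sqrt{s\mu\kappa}$ isotropic blocks suffice, up to logarithmic factors, to recover all $s$-sparse vectors simultaneously and stably by $\ell_1$-minimization. Here $\kappa\le 16s\mu$ describes a typical block rather than the worst one, and it can be of order one. The bound is optimal, up to logarithmic factors and among all decoders, throughout the range $\mu\lesssim\kappa\lesssim s\mu$. With the same precision, we then determine the cost of the two standard line patterns. In dimension $d$, $s^{1-1/d}$ Cartesian lines recover every $s$-sparse signal, and no continuous trajectories do better. For total variation minimization from random radial lines, and images whose edges lie near a bounded number of convex arcs, the number of lines needed is the length of the longest piece of edge that is straight to within one pixel. This gives $\sqrt N$ lines for $N\times N$ images with curved edges, such as the Shepp--Logan phantom.
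\end{abstract}

\section{Introduction}

Compressed sensing estimates a vector $x\in\C^n$ from data $y$ with $\|y-Ax\|_2\le\delta$ by solving
\begin{equation}\label{eq:l1}
\min_{z\in\C^n}\|z\|_1\qquad\text{such that}\qquad\|Az-y\|_2\le\delta .
\end{equation}
Its use in imaging involves three facts that are hard to reconcile.
\begin{itemize}
\item \textbf{Independent samples are efficient:} up to logarithmic factors, $s$ Fourier coefficients drawn independently determine every $s$-sparse vector \cite{RV08,HR16,BIK26}.
\item \textbf{Actual samples come in blocks:} an MRI readout or a tomographic view provides a whole line of coefficients. The experiment that opens \cite{CRT06} is of this kind. It reconstructs the Shepp--Logan phantom from 22 radial lines by minimizing the total variation.
\item \textbf{A line carries little randomness:} it contains $N$ coefficients, but it is specified by $O(\log N)$ bits, like a single coefficient.
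\end{itemize}

Bigot, Boyer and Weiss \cite{BBW16} introduced a general model in which $A$ is a stack of $m$ independent blocks. They showed that a fixed vector with support $S$ is recovered when $m\gtrsim\gamma(S)\log n$, for a block coherence $\gamma(S)\le|S|\mu$. For lines in an $N\times N$ Fourier plane and arbitrary supports, this asks for $s$ lines, so that no undersampling is left once $s\ge N$. They proved this loss to be unavoidable for parallel lines. They also asked whether it reflects a general weakness of block sampling, and why rigid patterns nevertheless perform well on images.

\paragraph{Contributions}
We address both questions. Logarithmic factors are omitted in this paragraph.

Our first result, Theorem~\ref{thm:main}, holds for any isotropic blocks with bounded coherence. It replaces $s\mu$ by the geometric mean of $s\mu$ and of a typical coherence $\kappa$. The guarantee is uniform, stable and robust to noise, and it applies in regimes where the restricted isometry property is false. The bound is optimal for all $\mu\lesssim\kappa\lesssim s\mu$ (Proposition~\ref{prop:periodic}).

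We then find the price of continuous trajectories: $s^{1-1/d}$ lines are necessary and sufficient in dimension $d$ (Proposition~\ref{prop:cartesian}). For rows and columns in the plane this gives $\sqrt s$ lines, where \cite{BBW16} obtains $s$.

Our second main result, Theorem~\ref{thm:radial}, concerns radial lines and structured supports. One draw of $T$ random angles recovers all images whose edges lie near a bounded number of convex arcs with no straight piece longer than $T$. This number is necessary for each such arc (Proposition~\ref{prop:radiallower}).

\paragraph{Related work}
Support-dependent bounds for blocks were refined in \cite{BBW19,ABB18}. Guarantees for tomographic data were obtained in \cite{DDP17,AFST23}. We compare these results with ours, and credit the ideas used in the proofs, in Section~\ref{sec:previous}.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} contains the setting and the examples. The two main theorems are stated in Section~\ref{sec:main}, and their optimality is studied in Section~\ref{sec:sharp}. The proofs are given in the appendices.

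\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The canonical basis of $\C^n$ is $(e_u)$, and $x_S$ is the restriction of $x$ to $S$. We set $\sigma_s(x)=\min_{|S|\le s}\|x_{S^c}\|_1$, $\ee(t)=\exp(2\pi it)$ and $\nu_\theta=(\cos\theta,\sin\theta)$. The unitary discrete Fourier transform of $x$ is $\hat x$. We write $a\lesssim b$ for $a\le Cb$. Constants are absolute, except that they may depend on the dimension $d$ and on the edge width $w$ where these appear.

Images are indexed by $\{0,\dots,N-1\}^2\subset\R^2$, identified with $\Z_N^2$, and $N\ge4$. If $D_1,D_2$ are the periodic finite differences, then
\[
\TV_S(x)=\sum_{u\in S}\big(|D_1x(u)|^2+|D_2x(u)|^2\big)^{1/2},
\]
and $\TV(x)$ is the same sum over all pixels.

\subsection{Main assumptions}
We use the model of \cite{BBW16}. Let $B$ be a random matrix with $n$ columns and let $K=B^*B$. We assume that
\begin{equation}\label{eq:iso}
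\E K=\Id\qquad\text{and}\qquad\max_{u,v}|K_{uv}|\le\mu\quad\text{almost surely}.
\end{equation}
The sensing matrix $A$ is obtained by stacking $B_1/\sqrt m,\dots,B_m/\sqrt m$, where the $B_i$ are independent copies of $B$.

\begin{definition}\label{def:kappa}
Let $\mathcal U_s=\{h\in\C^n:\|h\|_2=1,\ \|h\|_1\le4\sqrt s\}$ and
\[
\chi(B,h)=\max\Big\{\|Bh\|_2^2,\ \frac1\mu\sum_{u,v}|h_u||h_v||K_{uv}|^2\Big\}.
\]
The \emph{typical block coherence} $\kappa(s)$ is the smallest $\kappa\ge1$ such that
\[
\E\big[\|Bh\|_2^2\,\one\{\chi(B,h)\le\kappa\}\big]\ge\tfrac12\qquad\text{for all }h\in\mathcal U_s .
\]
\end{definition}

For each $h$ we may thus discard the worst blocks, provided that they carry at most half of its energy. For $h\in\mathcal U_s$,
\begin{equation}\label{eq:Q}
\chi(B,h)\le Q(B,h):=\sum_{u,v}|h_u||h_v||K_{uv}|\le16s\mu ,
\end{equation}
so that $\kappa(s)\le16s\mu$ always holds.

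\subsection{Application examples}

\subsubsection{Periodic lines}\label{sec:periodic}
Let $p$ be prime and let $\Lc$ be uniform among the $p+1$ lines through the origin of $\Z_p^2$. Set $Bx=(\sqrt{W(\xi)}\,\hat x(\xi))_{\xi\in\Lc}$, with $W(0)=1$ and $W(\xi)=p+1$ otherwise. The Gram matrix $K_\Lc(u,v)$ equals $1$ if $u-v\in\Lc^\perp$, and $-1/p$ otherwise. Hence \eqref{eq:iso} holds with $\mu=1$, and $\E|K_\Lc(u,v)|=2/(p+1)$ for $u\ne v$.

\subsubsection{Radial lines}\label{sec:radial}
For $|\theta|\le\pi/4$ and $t=\tan\theta$, the radial line of angle $\theta$ is
\[
\Lc_\theta=\{(k,l)\in\Z^2:\ |k|\le N/2,\ |l-tk|<1\}.
\]
It has at most two points in each column. Let $\Lambda(y)=(1-|y|)_+$, and define
\[
W_\theta(0,0)=1,\qquad W_\theta(k,l)=\pi(1+t^2)\,|k|\,\Lambda(l-tk)\quad(k\ne0).
\]
For $\pi/4<\theta<3\pi/4$, we exchange the two coordinates in $\Lc_{\pi/2-\theta}$ and $W_{\pi/2-\theta}$. If $N$ is even, the weight of a point on the boundary of $[-N/2,N/2]^2$ is divided by its number of representatives modulo $N$ in this square. The block is
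\[
B_\theta x=\big(\sqrt{W_\theta(\xi)}\,\hat x(\xi)\big)_{\xi\in\Lc_\theta},\qquad\theta\text{ uniform in }\R/\pi\Z ,
\]
and $K_\theta=B_\theta^*B_\theta$. The angles $|\theta|\le\pi/4$ give to $(k,l)\neq 0$ the mean weight $\int_{-|k|}^{|k|}\Lambda(l-y)\,dy$. This is $1$, $1/2$ or $0$ according as $|l|<|k|$, $|l|=|k|$ or $|l|>|k|$. Adding the other angles gives $\E K_\theta=\Id$.

\subsubsection{Images with edges}
A \emph{convex arc} is an arc $\Gamma\subset[0,N]^2$ of the boundary of a planar convex body, possibly the whole boundary. We let $S_w(\Gamma)$ be the set of pixels within distance $w$ of $\Gamma$.

\begin{definition}
The \emph{flatness} $T(\Gamma)$ is the smallest $T\ge1$ such that every subarc of $\Gamma$ contained in a strip of width $1$ has length at most $T$.
\end{definition}

If $\Gamma$ is the dilation by $N$ of a fixed convex $C^2$ curve with positive curvature, then $T(\Gamma)$ is of order $\sqrt N$, whereas $|S_w(\Gamma)|$ is of order $N$.

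\section{Main results}\label{sec:main}

We begin with arbitrary blocks and arbitrary supports.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:iso}. Let $s\ge1$, $\varepsilon\in(0,1)$ and $\kappa=\kappa(s)$. If
\begin{equation}\label{eq:m}
m\ge C\sqrt{s\mu\kappa}\,\log^2(2\kappa)\,\log(2n/\varepsilon),
\end{equation}
then, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:nsp}
\|h\|_2\le\frac{\|h\|_1}{4\sqrt s}+6\|Ah\|_2\qquad\text{for all }h\in\C^n .
\end{equation}
On this event, for all $x$ and $y$ with $\|y-Ax\|_2\le\delta$, every solution $x^\sharp$ of \eqref{eq:l1} satisfies
\begin{equation}\label{eq:l2l1}
\|x^\sharp-x\|_2\le\frac{\sigma_s(x)}{\sqrt s}+24\,\delta .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}. We describe $h$ by two independent samples $h',h''$ of $r$ coordinates each, and we estimate $\|Bh\|_2^2$ by $\langle Bh',Bh''\rangle$. The description costs $O(r\log n)$ bits, but the estimate averages $r^2$ entries of $K$. This is the origin of the square root, which takes its simplest form in the next statement.

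\begin{corollary}\label{cor:sqrt}
Assume \eqref{eq:iso}, that $K_{uu}=1$ for all $u$, and that $\E|K_{uv}|\le1/(256s)$ for $u\ne v$. Then the conclusions of Theorem~\ref{thm:main} hold as soon as $m\ge C\sqrt{s\mu}\,\log(2n/\varepsilon)$.
\end{corollary}

Indeed, for $h\in\mathcal U_s$ the off-diagonal part of $Q(B,h)$ has mean at most $1/16$. With probability at least $3/4$ it is at most $1/4$, and then $3/4\le\|Bh\|_2^2\le\chi(B,h)\le5/4$. Hence $\kappa(s)\le5/4$.

We turn to radial lines, and to the problem
\begin{equation}\label{eq:tv}
\min_z\ \TV(z)\qquad\text{such that}\qquad\|Az-y\|_2\le\delta .
\end{equation}

\begin{theorem}\label{thm:radial}
Let $w,M,T\ge1$ and $\varepsilon\in(0,1)$. Let $A$ be made of
\[
m\ge C_w\,M^3\,T\,\log^{12}(N)\log(N/\varepsilon)
\]
random radial lines. With probability at least $1-\varepsilon$, the following holds simultaneously for all convex arcs $\Gamma_1,\dots,\Gamma_M$ of flatness at most $T$, with $S=\bigcup_kS_w(\Gamma_k)$. First,
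\begin{equation}\label{eq:nspradial}
\|g_S\|_1\le\tfrac18\|g\|_1+C_wMT\log^2(N)\,\|Ag\|_2\qquad\text{for every image }g .
\end{equation}
Second, for all $x$ and $y$ with $\|y-Ax\|_2\le\delta$, every solution $x^\sharp$ of \eqref{eq:tv} satisfies
\begin{equation}\label{eq:tverr}
\TV(x^\sharp-x)\le4\,\TV_{S^c}(x)+C_wMT\log^2(N)\,\delta .
\end{equation}
If $\delta=0$ and the gradient of $x$ is supported in $S$, then $x$ is the unique solution of \eqref{eq:tv}.
\end{theorem}

The proof is in Appendix~\ref{app:radial}. It applies a two-sample argument to each pair formed by a sector of angles and a piece of edge, at every angular scale. The decoder does not know the arcs, and the arcs may depend on the drawn angles.

\begin{remark}[The phantom experiment]
The edges of the Shepp--Logan phantom are ten ellipses. At resolution $N$, it is therefore recovered exactly from $\sqrt N\log^{O(1)}N$ random radial lines, that is, from a fraction $N^{-1/2+o(1)}$ of its Fourier coefficients. This statement is asymptotic and uses random angles. It does not certify the 22 equispaced lines of \cite{CRT06}.
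\end{remark}

\section{Sharpness of the main results}\label{sec:sharp}

\subsection{The case of isolated measurements}
Since $\kappa(s)\le16s\mu$, condition \eqref{eq:m} never asks for more than $Cs\mu\log^2(2s\mu)\log(2n/\varepsilon)$ blocks. For single rows of a Fourier matrix this is the bound of \cite{HR16}, from which \cite{BIK26} recently removed one logarithm. Thus the generality of Theorem~\ref{thm:main} costs only logarithmic factors in the classical setting.

\subsection{The case of periodic lines}
Let $k,\mu\ge1$ be integers. A signal consists of $\mu$ channels $x_1,\dots,x_\mu$, each indexed by $\Z_p^2\times\Z_k$. Draw independently and uniformly a channel $c$, a frequency $\zeta\in\Z_k$ and a line $\Lc$ as in Section~\ref{sec:periodic}. Set
\[
Bx=\big(\sqrt{\mu kW(\xi)}\;\hat x_c(\xi,\zeta)\big)_{\xi\in\Lc}.
\]

\begin{prop}\label{prop:periodic}
Let $p\ge512s$. These blocks satisfy \eqref{eq:iso} and $\kappa(s)\le2\mu k$. Let $C_1\ge1$ and $s\ge8C_1^2k$, and let $A$ be made of any $m$ of these blocks. If some map $\Delta$ satisfies $\|\Delta(Ax)-x\|_2\le C_1\sigma_s(x)/\sqrt s$ for all $x$, then
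\[
m\ge\frac{\sqrt{s\mu\cdot\mu k}}{6C_1}.
\]
\end{prop}

For the guarantee \eqref{eq:l2l1}, the factor $\sqrt{s\mu\kappa}$ is therefore optimal in the whole range $\mu\lesssim\kappa\lesssim s\mu$. When $k=\mu=1$, the number of lines lies between $c\sqrt s$ and $C\sqrt s\log p$. In this example, $\gamma(S)\ge s$ for a collinear support. Moreover, a flat unit vector on $s$ points of $\Lc_1^\perp$ has $\|Ax\|_2^2\ge s/m$, so the restricted isometry property needs $m\ge s/2$.

\subsection{The case of continuous trajectories}
A \emph{path} in $\Z_N^d$ is a sequence of at most $N$ frequencies in which consecutive terms are at $\ell_\infty$-distance at most $1$. A longer trajectory counts as several paths.

\begin{prop}\label{prop:cartesian}
Let $d\ge2$, $1\le s\le N^d$ and $\delta=0$.
\begin{enumerate}
\item[(i)] For each of the $d$ axes, sample $\hat x$ on at least $C_d\,s^{1-1/d}\log^2(2s)\log(N/\varepsilon)$ independent uniform lines parallel to this axis. With probability at least $1-\varepsilon$, for all $x$, every solution of \eqref{eq:l1} satisfies $\|x^\sharp-x\|_1\le4\sigma_s(x)$.
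\item[(ii)] If \eqref{eq:l1} recovers every $s$-sparse vector from its Fourier coefficients on a union of $m$ paths, then $m\ge c_d\,s^{1-1/d}$.
\end{enumerate}
\end{prop}

Continuity thus has a polynomial cost, but lines still allow undersampling for all $s\le N^d/\log^{O(1)}N$. For lines in general position, Theorem~\ref{thm:main} also gives a sublinear bound, although with a larger exponent.

\begin{prop}\label{prop:generic}
Let $s\le N^2$. Let $B$ sample $\hat x$ on $\xi_0+\Lc_\theta$, with the weights $W_\theta/K_\theta(0,0)$, where $\theta$ and $\xi_0\in\Z_N^2$ are independent and uniform. Then $\mu=1$ and $\kappa(s)\lesssim\sqrt s\log^2N$. Hence $Cs^{3/4}\log^3(N)\log(N/\varepsilon)$ such lines suffice for \eqref{eq:l2l1}.
\end{prop}

\subsection{The case of radial lines}

\begin{prop}\label{prop:radiallower}
There are absolute constants $w_0,c,C>0$ such that the following holds for $\delta=0$.
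\begin{enumerate}
\item[(i)] For every convex arc $\Gamma\subset[N/4,3N/4]^2$, there is an image with gradient supported in $S_{w_0}(\Gamma)$ which, with probability at least $1-Cm/T(\Gamma)$ over $m$ random radial lines, is not a solution of \eqref{eq:tv}.
\item[(ii)] Let $\Gamma$ be the circle inscribed in this square. For every choice of $1\le m\le c\sqrt N$ radial lines, some image with gradient supported in $S_{w_0}(\Gamma)$ is not a solution of \eqref{eq:tv}.
\end{enumerate}
\end{prop}

For fixed $w\ge w_0$, the flatness therefore gives, up to logarithmic factors, the number of random lines needed to recover all images with edges near $\Gamma$. For a circle, no choice of angles improves on $\sqrt N$. These lower bounds concern the whole class of images, and a particular image may need fewer lines.

\subsection{Relation to previous work}\label{sec:previous}

The theorems of \cite{BBW16,BBW19,ABB18} are nonuniform, and they involve the largest coherence of a block on the support. They can be better than Theorem~\ref{thm:main} on favourable supports. For lines and arbitrary supports with $s\le N$, they are linear in $s$. For one fixed image without noise, a bound of the same order as in Theorem~\ref{thm:radial} should also follow by inserting the estimates of Appendix~\ref{app:aux} into the theorem of \cite{BBW19}. That route uses a dual certificate depending on the image, and it does not give the uniform inequality \eqref{eq:nspradial}.

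In a continuous model, Alberti, Felisi, Santacesaria and Trapasso \cite{AFST23} recover signals with $s$ wavelet coefficients from about $s$ tomographic angles. Dossal, Duval and Poon \cite{DDP17} treat Dirac masses, and an empirical study is made in \cite{JS15}. Poon \cite{Poo16} analyses total variation with Cartesian lines under structural assumptions on the gradient. Trajectories joining independent samples by a shortest tour were proposed in \cite{CCKW14}. They have the same order of length as in Proposition~\ref{prop:cartesian}, which shows that this length is optimal and that straight lines attain it.

The proofs borrow several ideas. Sampling coordinates is Maurey's empirical method, as used in \cite{RV08}. The level sets come from \cite{Bou14,HR16}, and the use of lower bounds alone from the small-ball method \cite{LM17}. The gain obtained by counting pairs is the birthday argument of \cite{KT00,BFRSW00}. Closest to us, Lund and Potukuchi \cite{LP20} obtained a square-root bound for the expansion of randomly punctured codes, which is a combinatorial counterpart of Corollary~\ref{cor:sqrt}. For $d=2$, Proposition~\ref{prop:cartesian}(i) is related to the tensor product argument of \cite{IS10}.

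\section{Outlook}
The linear cost of parallel lines is not a general feature of block sampling. Stable uniform recovery costs at most the geometric mean $\sqrt{s\mu\kappa}$. In the plane, Cartesian lines obey a square-root law for all supports, and radial lines do so for curved edges.

Several questions remain open. For lines in general position, we only place the exponent of $s$ between $1/2$ and $3/4$. For periodic lines, exact recovery alone may need fewer lines than \eqref{eq:l2l1}. In Theorem~\ref{thm:radial}, the powers of $M$ and $\log N$ have not been optimized, and our proof covers neither equispaced angles nor lines with a single point per column. An analogue for wavelet sparsity would also be of interest.

\appendix

\section{Deviation inequalities}

\begin{lemma}\label{lem:lower}
Let $X_1,\dots,X_m$ be independent copies of $X\in[0,b]$, and let $t>0$. With probability at least $1-e^{-t}$,
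\[
\E X\le\frac2m\sum_iX_i+\frac{2bt}m .
\]
\end{lemma}

\begin{proof}
Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\E\exp(-\sum_iX_i/b)\le\exp(-m\E X/(2b))$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:two}
Let $G$ be positive semidefinite, and let $a,a'$ be i.i.d.\ bounded random vectors with mean $g$. Put $q=g^*Gg$ and $\rho^2=\E|a^*Ga'|^2$. If $\bar a,\bar a'$ are independent averages of $r$ independent copies of $a$, then
\[
\E|\bar a^*G\bar a'-q|^2\le\frac{2q\rho}r+\frac{\rho^2}{r^2}.
\]
\end{lemma}

\begin{proof}
Replacing $a$ by $G^{1/2}a$, we may take $G=\Id$. The covariance $\Sigma$ of $a$ satisfies $0\preceq\Sigma\preceq\E aa^*$, so that $\|\Sigma\|_F\le\|\E aa^*\|_F=\rho$. With $f=\bar a-g$ and $f'=\bar a'-g$, the error is $f^*g+g^*f'+f^*f'$. These three terms are orthogonal in $L^2$. Their second moments add up to $2g^*\Sigma g/r+\|\Sigma\|_F^2/r^2$.
\end{proof}

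We will also use that every complex number of modulus at most $1$ is the mean of a random element of $\mathcal Z=\{\pm1\pm i\}$.

\section{Estimates: auxiliary results}\label{app:aux}

The first lemma bounds the kernel of a radial line by a combination of strips, whose centres do not depend on the angle.

\begin{lemma}\label{lem:kernel}
There are numbers $a_z\ge0$, indexed by $z\in\Z^2$ with $|z|\lesssim N^2$, such that $\sum_za_z\lesssim\log^2N$ and, for all $\theta$ and all pixels $j,u$,
\[
|K_\theta(j,u)|\le\sum_za_z\,\one\{|\langle j-u-z,\nu_\theta\rangle|\le1\}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $|\theta|\le\pi/4$. Write $j-u=(d_1,d_2)$ and $F(y)=N^{-2}\sum_{|k|\le N/2}|k|\,\ee(ky/N)$. Summation by parts gives $|F(y)|\lesssim(1+\dist(y,N\Z))^{-1}$. The origin and the boundary corrections contribute $O(1/N)$ to $K_\theta(j,u)$. Poisson summation in $l$ therefore yields
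\[
K_\theta(j,u)=\pi(1+t^2)\sum_{q\in\Z}\hat\Lambda(q+d_2/N)\,F\big(d_1+t(d_2+qN)\big)+O(1/N),
\]
where $\hat\Lambda(y)=(\sin(\pi y)/\pi y)^2$. Since $\hat\Lambda(q+d_2/N)\lesssim(1+|q|)^{-2}$, the terms with $|q|>N$ also contribute $O(1/N)$.

For $|q|\le N$, let $b$ be an integer nearest to $d_1+t(d_2+qN)$. Then $|b|\le(|q|+2)N$, and $z=(b,-qN)$ satisfies $|\langle j-u-z,\nu_\theta\rangle|\le1$. We may thus take
\[
a_{(b,-qN)}=\frac{C}{(1+|q|)^2\,(1+\dist(b,N\Z))}\qquad\text{for }|q|\le N,\ |b|\le(|q|+2)N .
\]
The term $q=0$ is at least $C/N$, so it absorbs the errors. Finally, $\sum_za_z\lesssim\sum_{|q|\le N}(1+|q|)^{-1}\log N\lesssim\log^2N$.
\end{proof}

The second lemma is an $\ell_1$ version of the two-sample argument. Let $\tau\ge1$, let $I$ be a set of angles of probability $\alpha\ge1/\tau$, and let $R$ be a set of pixels. Define
\[
\omega_u(I,R)=\sup_{\theta\in I}\Big(\alpha\|(K_\theta e_u)_R\|_1+\frac{\sqrt{|R|}}\tau\|(K_\theta e_u)_R\|_2\Big).
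\]

\begin{lemma}\label{lem:cell}
Let $0<\eta\le1$, $L\ge\log(4n)$ with $n=N^2$, and $m\ge C\eta^{-3}\tau L$. With probability at least $1-e^{-\alpha\tau L}$, every image $g$ satisfies
\[
\big\|\E[\one_I(\theta)(K_\theta g)_R]\big\|_1\le\frac{14}m\sum_{i:\,\theta_i\in I}\|(K_{\theta_i}g)_R\|_1+\eta\sum_u\omega_u(I,R)\,|g_u| .
\]
\end{lemma}

\begin{proof}
Write $H_\theta g=\one_I(\theta)(K_\theta g)_R$, $\omega_u=\omega_u(I,R)$ and $\sigma=|R|$, which we may assume positive. Coordinates with $\omega_u=0$ play no role, and we may normalize $\sum_u\omega_u|g_u|=1$. Choose $v\in\C^R$ with $\|v\|_\infty\le1$ and $|\langle v,\E H_\theta g\rangle|=\|\E H_\theta g\|_1$. Let $r=\lceil C_0\alpha\tau/\eta^2\rceil$, where $C_0$ is a large constant.

\emph{The two samples.} Let $g'$ be the average of $r$ independent vectors $\zeta e_u/\omega_u$, where $u$ has law $(\omega_u|g_u|)_u$, and $\zeta\in\mathcal Z$ has conditional mean $g_u/|g_u|$. Independently, let $v'$ be the average of $r$ independent vectors $\sigma\zeta e_j$, where $j$ is uniform in $R$, and $\zeta\in\mathcal Z$ has conditional mean $v_j$. Then $\E g'=g$ and $\E v'=v$. The pair $(g',v')$ lies in a set of at most $(4n)^{2r}$ elements that does not depend on $(g,v)$.

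Consider the norm
\[
\|y\|_\star=\inf_{y=y_1+y_2}\big(\|y_1\|_1+\sqrt{\sigma/r}\,\|y_2\|_2\big).
\]
We have $\E|\langle v'-v,y_1\rangle|\le(1+\sqrt2)\|y_1\|_1$ and $\E|\langle v'-v,y_2\rangle|^2\le2\sigma\|y_2\|_2^2/r$. Hence $\E|\langle v'-v,y\rangle|\le3\|y\|_\star$ for every fixed $y$.

\emph{A bounded test function.} Set
\[
f_{g',v'}(\theta)=\min\big\{|\langle v',H_\theta g'\rangle|,\ \|H_\theta g'\|_1\big\}+3\|H_\theta g'\|_\star .
\]
Then $0\le f_{g',v'}\le4\|H_\theta g'\|_1\le6/\alpha$. Since $|\langle v,y\rangle|\le\|y\|_1$, the minimum differs from $|\langle v,H_\theta g'\rangle|$ by at most $|\langle v'-v,H_\theta g'\rangle|$. Therefore
\[
|\langle v,H_\theta g'\rangle|\le\E_{v'}f_{g',v'}(\theta)\le|\langle v,H_\theta g'\rangle|+6\|H_\theta g'\|_\star .
\]
The definition of $\omega_u$ and a variance computation give
\[
\E_{g'}|\langle v,H_\theta(g'-g)\rangle|\le\frac{\sqrt{2/r}}\alpha,\qquad
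\sqrt{\sigma/r}\;\E_{g'}\|H_\theta(g'-g)\|_2\le\frac{\sqrt2\,\tau}r .
\]
Split $H_\theta g'=H_\theta g+H_\theta(g'-g)$ for the upper bound, and use Jensen's inequality for the lower bound. If $C_0$ is large enough, we obtain for every $\theta$
\begin{equation}\label{eq:sandwich}
|\langle v,H_\theta g\rangle|\le\E_{g',v'}f_{g',v'}(\theta)\le7\|H_\theta g\|_1+\frac\eta{8\alpha}\one_I(\theta).
\end{equation}

\emph{The union bound.} Apply Lemma~\ref{lem:lower} with $t=2r\log(4n)+2\alpha\tau L\lesssim\alpha\tau L/\eta^2$. Except with probability $e^{-2\alpha\tau L}$, all the possible pairs $(g',v')$ satisfy
\[
\E_\theta f_{g',v'}(\theta)\le\frac2m\sum_if_{g',v'}(\theta_i)+\frac\eta2 .
\]
By Chernoff's bound, at most $2\alpha m$ angles fall in $I$, except with probability $e^{-\alpha m/3}\le e^{-2\alpha\tau L}$. These two events do not depend on $g$. On their intersection, we average the last inequality over $(g',v')$ and conclude with \eqref{eq:sandwich}.
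\end{proof}

We now construct the pairs $(I,R)$ attached to an edge. Let $1\le T\le4N$, and let $\tau$ be the power of two with $4T\le\tau<8T$. Consider the dyadic subintervals of $[0,\pi)$ of length $\pi\alpha$, with $1/\tau\le\alpha\le1/4$. Two intervals \emph{touch} if their closures meet in $\R/\pi\Z$. Let $\mathcal W$ be the set of pairs $(I,J)$ of equal length whose parents touch, and which either do not touch or have $\alpha=1/\tau$. The products $I\times J$ form a partition of $[0,\pi)^2$, of Whitney type. Each interval occurs in at most six pairs in each position.

Call a convex arc \emph{elementary} if its outer normal is $\pm\nu_\varphi$, with a fixed sign and with $\varphi\in[0,\pi)$ nondecreasing along the arc. Every convex arc is a union of at most three elementary subarcs. Let $\Gamma$ be elementary, with $T(\Gamma)\le T$. Let $\Gamma_J$ be the closure of the subarc on which $\varphi\in J$, and let $\ell_J$ be its length.

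Suppose first that $J$ has length $\pi/\tau$. A subarc of $\Gamma_J$ of length $\ell$ lies in a strip of width $\ell\pi/\tau$. Since $\tau/\pi>T$, this forces $\ell_J\le T$, and $\Gamma_J$ is within Hausdorff distance $1$ of its chord. Round the endpoints of the chord to integer points, and let $R_J$ be the set of pixels within distance $w+2$ of the resulting segment. We call such a set a \emph{tube}. If $\Gamma_J$ is empty, we put $R_J=\emptyset$. For a longer interval $J$, let $R_J$ be the union of the tubes of its finest subintervals. In all cases,
\begin{equation}\label{eq:RJ}
S_w(\Gamma_J)\subset R_J\subset S_{w+4}(\Gamma_J),\qquad|R_J|\lesssim1+\ell_J\lesssim\alpha\tau^2 .
\end{equation}

\begin{lemma}\label{lem:geometry}
For every pixel $u$, every $(I,J)\in\mathcal W$ and every $\theta\in I$, we have $\|(K_\theta e_u)_{R_J}\|_1\lesssim\alpha^{-1}\log^2N$. Moreover,
\[
\sum_{(I,J)\in\mathcal W}\omega_u(I,R_J)\lesssim\log^4N .
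\]
\end{lemma}

\begin{proof}
For $P\in\R^2$ with $|P|\lesssim N^2$, let
\[
n_{I,J}(P)=\sup_{\theta\in I}\#\{j\in R_J:\ |\langle j-P,\nu_\theta\rangle|\le1\}.
\]
We claim that $n_{I,J}(P)\lesssim1/\alpha$. If $\alpha=1/\tau$, this follows from \eqref{eq:RJ}. Otherwise $I$ and $J$ do not touch, so $\langle y,\nu_\theta\rangle$ is monotone along $\Gamma_J$, with speed at least $\sin(\pi\alpha)$. The points of $\Gamma_J$ with $|\langle y-P,\nu_\theta\rangle|\le w+5$ then form a subarc of length $O(1/\alpha)$. All counted pixels are within $w+4$ of this subarc, which proves the claim. The first assertion now follows from Lemma~\ref{lem:kernel}.

By the same lemma and the triangle inequality,
\[
\omega_u(I,R_J)\le\sum_za_z\,b_{I,J}(u+z),\qquad b_{I,J}=\alpha\,n_{I,J}+\frac{\sqrt{|R_J|\,n_{I,J}}}\tau .
\]
The claim and \eqref{eq:RJ} give $b_{I,J}\lesssim1$, while $n_{I,J}\le|R_J|$ gives $b_{I,J}\le2\alpha|R_J|$. Thus
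\begin{equation}\label{eq:b}
b_{I,J}(P)\lesssim\alpha+\min\{1,\alpha\ell_J\}.
\end{equation}
There are $O(\log N)$ values of $\alpha$. It therefore suffices to fix $\alpha$ and $P$, and to show that the $b_{I,J}(P)$ of this scale add up to $O(\log N)$.

If $b_{I,J}(P)>0$, there is a point $y\in\Gamma_J$, with an outer normal $\nu$ whose angle is in the closure of $J$, such that
\[
|\langle y-P,\nu\rangle|\le w+5+4\pi\alpha|y-P| .
\]
Here we used that the parents of $I$ and $J$ touch. We distinguish two cases.

\emph{Pairs with $|y-P|\le1/\alpha$.} The arc $\Gamma_J$ has length at least $\min\{\ell_J,1/\alpha\}$ inside the disc of centre $P$ and radius $2/\alpha$. By convexity, the total length of $\Gamma$ in this disc is at most $4\pi/\alpha$. By \eqref{eq:b}, these pairs contribute $O(1)$.

\emph{Pairs with $|y-P|>1/\alpha$.} Write $y-P=a\nu+\beta\nu^\perp$, where $\nu^\perp$ is the rotation of $\nu$ by $\pi/2$. Then $|a|\le C_2\alpha|y-P|$, with $C_2=w+5+4\pi$. If $C_2\alpha\ge1/2$, there are only $O(1)$ pairs at this scale. Otherwise $|\beta|\ge|y-P|/2$. Sort the pairs into $O(\log N)$ classes, according to the dyadic size of $|y-P|$, the sign of $\beta$, and the half of $[0,\pi)$ that contains $J$.

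Take two points $y,y'$ of one class, where $\nu'$ is the rotation of $\nu$ by $\Delta\in[0,\pi/2]$. By convexity, $\langle y-P,\nu'\rangle\le a'$ and $\langle y'-P,\nu\rangle\le a$. That is,
\[
a\cos\Delta+\beta\sin\Delta\le a',\qquad a'\cos\Delta-\beta'\sin\Delta\le a .
\]
Use the first inequality if $\beta,\beta'>0$, and the second if $\beta,\beta'<0$. In both cases $\sin\Delta\lesssim\alpha$. Each class thus contains $O(1)$ pairs, and \eqref{eq:b} concludes the proof.
\end{proof}

The lower bounds for trajectories rely on standard wave packets.

\begin{lemma}\label{lem:packet}
Let $G$ be a real symmetric $d\times d$ matrix with eigenvalues at least $1$, and let $u_0,\xi_0\in\Z^d$. There is a nonzero $h$ on $\Z_N^d$ with the following properties.
\begin{enumerate}
\item[(a)] $h(u)\,\ee(-\langle\xi_0,u\rangle/N)\ge0$ for all $u$.
\item[(b)] $\hat h$ is supported in $\{\xi:|G(\xi-\xi_0)|\le N\}$ modulo $N$.
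\item[(c)] If $t\ge\sqrt d$ and $E_t$ is the set $\{u\in\Z^d:|G^{-1}(u-u_0)|\le t\}$ modulo $N$, then $\|h_{E_t^c}\|_1\lesssim\|h\|_1/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Schwartz function $\psi\ge0$ which is at least $1$ on the ball of radius $\sqrt d$, and whose Fourier transform is supported in the unit ball. Set
\[
h(u)=\ee(\langle\xi_0,u\rangle/N)\sum_{z\in\Z^d}\psi\big(G^{-1}(u-u_0+Nz)\big).
\]
Property (a) is clear, and (b) follows from Poisson summation. For $t\ge\sqrt d$, a comparison of volumes shows that the number of integer points with $|G^{-1}u|\le t$ is of order $t^d\det G$. Hence $\|h\|_1\gtrsim\det G$, and a sum over dyadic shells gives $\|h_{E_t^c}\|_1\lesssim\det G/t$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Set $H=4\sqrt s$ and $V_0=\mu\kappa$. Let $\lambda$ range over the powers of two in $[1/8,\kappa]$. There are $J\lesssim\log(2\kappa)$ such levels. Put
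\[
r=r_\lambda=\big\lceil C_0H\sqrt{V_0}/\lambda\big\rceil,\qquad C_0=1728 .
\]
Since $\lambda\le\kappa\le H^2\mu$, we have
\begin{equation}\label{eq:r}
\lambda r_\lambda\le2C_0H\sqrt{V_0},\qquad\frac{H\mu}{r_\lambda}\le\frac{\sqrt{V_0}}{C_0}.
\end{equation}

\paragraph{Step 1: two estimators.}
Fix $h\in\mathcal U_s$ and a level $\lambda$. Draw a random \emph{symbol} as follows. With probability $|h_u|/H$ it is a pair $(u,\zeta)$, where $\zeta\in\mathcal Z$ has conditional mean $h_u/|h_u|$. With the remaining probability it is blank. To the pair $(u,\zeta)$ we attach the vectors $a=H\zeta e_u$ and $b=He_u$, and to the blank symbol $a=b=0$. Then $\E a=h$ and $\E b=(|h_u|)_u$.

A \emph{trial} consists of two independent lists of $r$ independent symbols, with averages $\bar a,\bar b$ and $\bar a',\bar b'$. For a fixed block $B$, let $G=(|K_{uv}|^2)_{u,v}$. This matrix is positive semidefinite, by the Schur product theorem. Define
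\[
X=\|Bh\|_2^2,\qquad V=\sum_{u,v}|h_u||h_v|G_{uv},\qquad\tilde X=\bar a^*K\bar a',\qquad\tilde V=\bar b^*G\bar b' .
\]
We have $\E|a^*Ka'|^2=4H^2V$ and $\E|b^*Gb'|^2\le H^2\mu^2V$. Lemma~\ref{lem:two} and \eqref{eq:r} give
\[
\E|\tilde V-V|^2\le\frac{2H\mu V^{3/2}}r+\frac{H^2\mu^2V}{r^2}\le\frac3{C_0}\max\{V,V_0\}^2 .
\]
If $V\le4V_0$, then $H\sqrt V/r\le2\lambda/C_0$, and the same lemma gives
\[
\E|\tilde X-X|^2\le\frac{4XH\sqrt V}r+\frac{4H^2V}{r^2}\le\frac{24}{C_0}\max\{X,\lambda\}^2 .
\]
By Chebyshev's inequality, both of the following hold with probability at least $1-16\cdot27/C_0=3/4$:
\begin{equation}\label{eq:accurate}
|\tilde V-V|\le\tfrac14\max\{V,V_0\};\qquad|\tilde X-X|\le\tfrac14\max\{X,\lambda\}\ \text{ if }V\le4V_0 .
\end{equation}

\paragraph{Step 2: a test with a short description.}
Say that the trial \emph{accepts} $B$ if $|\tilde X|\ge3\lambda/4$ and $\tilde V\le2V_0$. Assume \eqref{eq:accurate}. If $X\ge\lambda$ and $V\le V_0$, the trial accepts. If $X<\lambda/2$, it rejects, whatever the value of $V$. Indeed, either $V>4V_0$ and $\tilde V>3V_0$, or $V\le4V_0$ and $|\tilde X|<3\lambda/4$. This point matters because $h$ may be chosen after the blocks, so that we have no control of $V$ on the blocks that were drawn.

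Let $L$ be the smallest odd integer larger than $8\log(256\kappa)$. Let $f(B)\in\{0,1\}$ be the majority vote of $L$ independent trials. By Hoeffding's inequality, for every block $B$,
\begin{equation}\label{eq:test}
\tfrac34\,\one\{X\ge\lambda,\ \chi(B,h)\le\kappa\}\ \le\ \E_ff(B)\ \le\ \one\{X\ge\lambda/2\}+\frac1{256\kappa}.
\end{equation}
The function $f$ is determined by $\lambda$ and by $2r_\lambda L$ symbols. It therefore belongs to a family $\mathcal F_\lambda$ of at most $(4n+1)^{2r_\lambda L}$ functions, which does not depend on $h$.

\paragraph{Step 3: the union bound.}
Let $t_\lambda=2r_\lambda L\log(4n+1)+\log(J/\varepsilon)$. By Lemma~\ref{lem:lower}, with probability at least $1-\varepsilon$,
\[
\E_Bf(B)\le\frac2m\sum_if(B_i)+\frac{2t_\lambda}m\qquad\text{for all }\lambda\text{ and all }f\in\mathcal F_\lambda .
\]
Fix blocks in this event, and take any $h\in\mathcal U_s$. Averaging over the random test attached to $h$ and using \eqref{eq:test}, we get
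\[
\tfrac34\,\Prob\big(\|Bh\|_2^2\ge\lambda,\ \chi(B,h)\le\kappa\big)\le\frac2m\sum_i\one\{\|B_ih\|_2^2\ge\lambda/2\}+\frac1{128\kappa}+\frac{2t_\lambda}m .
\]
Multiply by $\lambda$ and sum over the levels. We have $\sum_\lambda\lambda\one\{X\ge\lambda\}\ge X-1/8$ when $X\le\kappa$. Also $\sum_\lambda\lambda\one\{X\ge\lambda/2\}\le4X$ and $\sum_\lambda\lambda\le2\kappa$. Definition~\ref{def:kappa} then yields
\[
\frac34\Big(\frac12-\frac18\Big)\le8\|Ah\|_2^2+\frac1{64}+\frac2m\sum_\lambda\lambda t_\lambda .
\]
By \eqref{eq:r}, $\sum_\lambda\lambda t_\lambda\lesssim\sqrt{s\mu\kappa}\log^2(2\kappa)\log(2n/\varepsilon)$. Under \eqref{eq:m}, the last term is thus at most $1/64$. We conclude that $\|Ah\|_2^2\ge1/32$ on $\mathcal U_s$. Inequality \eqref{eq:nsp} follows by homogeneity, since it is trivial when $\|h\|_1>4\sqrt s\|h\|_2$.

\paragraph{Step 4: recovery.}
Let $h=x^\sharp-x$, and let $S$ index $s$ largest entries of $x$. The minimality of $x^\sharp$ gives
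\begin{equation}\label{eq:cone}
\|h\|_1\le2\|h_S\|_1+2\sigma_s(x).
\end{equation}
Moreover $\|h_S\|_1\le\sqrt s\|h\|_2$ and $\|Ah\|_2\le2\delta$. Inserting these bounds into \eqref{eq:nsp} gives \eqref{eq:l2l1}. \qed

\subsection{Proof of Theorem~\ref{thm:radial}}\label{app:radial}

A convex arc has length at most $4N$, so we may assume $T\le4N$. Define $\tau$ and $\mathcal W$ as in Appendix~\ref{app:aux}. Put $\eta=c_w/(M\log^4N)$ and $L=C\log(N/\varepsilon)$.

Apply Lemma~\ref{lem:cell} to every pair $(I,R)$ in which $I$ is a dyadic interval of length $\pi\alpha\ge\pi/\tau$ and $R$ is a union of at most $\alpha\tau$ tubes. There are at most $(N+1)^4$ tubes. The total failure probability is therefore at most
\[
\sum_\alpha\alpha^{-1}\Big(\big((N+1)^4+1\big)e^{-L}\Big)^{\alpha\tau}\le\varepsilon .
\]
We work on the complementary event, which does not depend on the arcs.

Let $\Gamma$ be an elementary arc of flatness at most $T$, and let $j\in S_w(\Gamma)$. Choose a finest interval $J_0$ such that $j\in S_w(\Gamma_{J_0})$. The intervals $I$ of the pairs $(I,J)\in\mathcal W$ with $J\supset J_0$ form a partition of $[0,\pi)$, and $j\in R_J$ for each of these pairs. Since $g_j=\E(K_\theta g)_j$, it follows that
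\[
\|g_{S_w(\Gamma)}\|_1\le\sum_{(I,J)\in\mathcal W}\big\|\E[\one_I(\theta)(K_\theta g)_{R_J}]\big\|_1 .
\]
By Lemmas~\ref{lem:cell} and~\ref{lem:geometry}, the right hand side is at most
\[
C\eta\log^4(N)\|g\|_1+\frac{14}m\sum_i\ \sum_{(I,J)\in\mathcal W:\,\theta_i\in I}\|(K_{\theta_i}g)_{R_J}\|_1 .
\]
Let $\theta\in I$, and let $v$ be supported in $R_J$ with $\|v\|_\infty\le1$. By \eqref{eq:RJ} and Lemma~\ref{lem:geometry},
\[
\|B_\theta v\|_2^2\le\sum_{u\in R_J}\|(K_\theta e_u)_{R_J}\|_1\lesssim\tau^2\log^2N .
\]
By duality, $\|(K_\theta g)_{R_J}\|_1\lesssim T\log(N)\|B_\theta g\|_2$. Each $\theta_i$ occurs in $O(\log N)$ pairs, and $\frac1m\sum_i\|B_{\theta_i}g\|_2\le\|Ag\|_2$. Summing over at most $3M$ elementary arcs proves \eqref{eq:nspradial}, if $c_w$ is small enough.

Now let $h=x^\sharp-x$. Each $D_k$ is a Fourier multiplier bounded by $2$, so that $\|AD_kh\|_2\le4\delta$. Applying \eqref{eq:nspradial} to $D_1h$ and $D_2h$ gives
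\[
\TV_S(h)\le\tfrac14\TV(h)+C_wMT\log^2(N)\,\delta .
\]
The minimality of $x^\sharp$ gives $\TV(h)\le2\TV_S(h)+2\TV_{S^c}(x)$, and \eqref{eq:tverr} follows. If $\delta=0$ and $\TV_{S^c}(x)=0$, then $h$ is constant. The zero frequency is sampled, so $h=0$. \qed

\subsection{Proof of Proposition~\ref{prop:periodic}}

On the drawn channel, $K$ has the entries $\mu K_\Lc(u,v)\,\ee(\zeta(z-z')/k)$, where $u,v\in\Z_p^2$ and $z,z'\in\Z_k$. Its other entries vanish. This gives \eqref{eq:iso}.

Let $h\in\mathcal U_s$, $b_u=\sum_{c,z}|h_c(u,z)|$ and $Y=\sum_{u\ne v}b_ub_v|K_\Lc(u,v)|$. Then $Y$ depends only on $\Lc$, and $\E Y\le32s/(p+1)\le1/16$. Moreover,
\[
Q(B,h)\le\mu(k+Y),\qquad\E\big[\|Bh\|_2^2\,\big|\,\Lc\big]\ge1-Y .
\]
The event $\{Y\le1/4\}$ has probability at least $3/4$, so it carries an energy of at least $9/16$. By \eqref{eq:Q}, $\kappa(s)\le2\mu k$.

Now fix $m$ blocks. Some pair $(c,\zeta)$ is sampled along only $m'\le m/(\mu k)$ distinct lines $\Lc_1,\dots,\Lc_{m'}$. We must show that $m'\ge\sqrt{s/k}/(6C_1)$, and we may assume $m'\le p/2$. Let $g$ be obtained from the Dirac mass $e_0$ on $\Z_p^2$ by deleting the frequencies on these lines. Then $g=e_0$ if $m'=0$, and otherwise
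\[
g=e_0-\frac1p\sum_{i\le m'}\one_{\Lc_i^\perp}+\frac{m'-1}{p^2}.
\]
Hence $\|g\|_1\le2m'+1$, and $\|g\|_2^2\ge1-m'/p\ge1/2$ by Parseval's identity. The signal $h$ equal to $g(u)\,\ee(\zeta z/k)$ on channel $c$, and to zero elsewhere, satisfies $Ah=0$. Since $\Delta(0)=0$, the assumed estimate gives
\[
\sqrt s\le C_1\|h\|_1/\|h\|_2\le C_1\sqrt{2k}\,(2m'+1).
\]
The condition $s\ge8C_1^2k$ now yields the claim. \qed

\subsection{Proof of Proposition~\ref{prop:cartesian}}

\textbf{Part (i).} Let $k=\lceil s^{1-1/d}\rceil$. The lines parallel to the $j$-th axis correspond to uniform frequencies in $\Z_N^{d-1}$. For each $j$, apply Theorem~\ref{thm:main} to these isolated frequencies, with sparsity $k$, $\mu=1$, $\kappa\le16k$ and failure probability $\varepsilon/d$.

Suppose that $\hat h$ vanishes on all the lines. Invert the Fourier transform in the $j$-th variable. This shows that the transform of each slice $h^{j,a}=h_{\{u_j=a\}}$ vanishes at the frequencies drawn for this axis. By \eqref{eq:nsp}, $\sum_a\|h^{j,a}\|_2\le\|h\|_1/(4\sqrt k)$. Blei's inequality \cite{Ble79}, in the form stated in \cite{DFOOS11}, asserts that every array $h$ with $d$ indices satisfies
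\[
\|h\|_{2d/(d+1)}\le\prod_{j=1}^d\Big(\sum_a\|h^{j,a}\|_2\Big)^{1/d}.
\]
For $|S|\le s$, H\"older's inequality then gives $\|h_S\|_1\le s^{(d-1)/(2d)}\|h\|_{2d/(d+1)}\le\|h\|_1/4$. We conclude with \eqref{eq:cone}.

\textbf{Part (ii).} For $1\le\rho\le N$, the number of frequencies within periodic distance $N/\rho$ of a path is $O(\rho(N/\rho)^d)$. Take $\rho=(C_dm)^{1/(d-1)}$, with $C_d$ large. If $\rho>N$, then $m\gtrsim N^{d-1}\ge s^{1-1/d}$. Otherwise, some frequency $\xi_0$ is at distance more than $N/\rho$ from all the paths.

Lemma~\ref{lem:packet} with $G=\rho\,\Id$ then gives $h\in\ker A$ and a set $E$ such that $|E|\lesssim\rho^d$ and $\|h_E\|_1>\|h_{E^c}\|_1$. The vectors $h\one_E$ and $-h\one_{E^c}$ have the same data, so $h\one_E$ is not recovered. Hence $s<|E|\lesssim m^{d/(d-1)}$. \qed

\subsection{Proof of Proposition~\ref{prop:generic}}

The Gram matrix has the entries $\ee(\langle\xi_0,u-v\rangle/N)K_\theta(u,v)/K_\theta(0,0)$, and $K_\theta(0,0)\gtrsim1$. Thus $\mu=1$, the block is isotropic conditionally on $\theta$, and $Q(B,h)$ depends only on $\theta$. Since $\Prob(|\langle y,\nu_\theta\rangle|\le1)\lesssim(1+|y|)^{-1}$, Lemma~\ref{lem:kernel} gives, for $h\in\mathcal U_s$,
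\[
\E Q(B,h)\lesssim\sum_za_z\sum_{u,v}\frac{|h_u||h_v|}{1+|u-v-z|}\lesssim\log^2(N)\Big(\sqrt s\,\|h\|_2^2+\frac{\|h\|_1^2}{\sqrt s}\Big)\lesssim\sqrt s\log^2N .
\]
In the second step, we split the sum at $|u-v-z|=\sqrt s$ and used Young's inequality for the near part. The event $\{Q\le2\E Q\}$ has probability at least $1/2$. By conditional isotropy, it carries at least half of the energy. \qed

\subsection{Proof of Proposition~\ref{prop:radiallower}}

Let $t$ be a large absolute constant, and set $w_0=16t+3$. Suppose that $\Gamma$ has a subarc of length $\ell\ge256t$ in a strip of width $1$ with normal $\nu_{\theta_0}$. By convexity, $\ell\le2N$, and the projection of this subarc on the axis of the strip is a segment of length at least $\ell/2-1$.

Let $u_0$ be a pixel nearest to the midpoint of this segment, and let $\xi_0$ be an integer point nearest to $(N/4)\nu_{\theta_0}$. Let $G$ have the eigenvalue $16$ along $\nu_{\theta_0}$, and the eigenvalue $\ell/(16t)$ along the strip. Take $h$ and $E=E_t$ from Lemma~\ref{lem:packet}. The set $E$ lies within distance $16t+2$ of $\Gamma$, so the gradient of $x=h\one_E$ is supported in $S_{w_0}(\Gamma)$.

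One coordinate $\xi_{0,k}$ has its modulus in $[N/8,N/2]$. By property (a),
\[
\TV(h)\ge\Big|\sum_uD_kh(u)\,\ee(-\langle\xi_0,u\rangle/N)\Big|=|\ee(\xi_{0,k}/N)-1|\,\|h\|_1\ge\tfrac12\|h\|_1 .
\]
By property (c), $\TV(x-h)\le4\|h_{E^c}\|_1<\|h\|_1/4$ if $t$ is large enough. Therefore $\TV(x-h)<\TV(x)$, and $x$ is not a solution of \eqref{eq:tv} whenever $Ah=0$.

By property (b), $\hat h$ is supported in an ellipse centred at $\xi_0$, with radial semi-axis $N/16$ and transversal semi-axis $16tN/\ell\le N/16$. This ellipse lies in the interior of $[-N/2,N/2]^2$, at distance at least $N/8$ from the origin. Hence $B_\theta h=0$ unless $\theta$ is within $C/\ell$ of $\theta_0$ modulo $\pi$.

For (i), the statement is empty if $T(\Gamma)$ is below a constant. Otherwise, take $\ell\ge T(\Gamma)/2$ and apply a union bound over the $m$ angles. For (ii), we may assume that $N$ is large. For every $\theta_0$, the circle has a subarc of length $\sqrt N$ in a strip of width $1$ with normal $\nu_{\theta_0}$. It suffices to choose $\theta_0$ at distance at least $\pi/(2m)$ from all the sampled angles. \qed

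\end{document}
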